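\documentclass[11pt,letterpaper]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sparseness past the exponent 2/5]{An a priori bound past the exponent 2/5 on the scale of sparseness in the Navier-Stokes regularity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradshaw, Farhat and Gruji\'c proved that the super-level sets of the vorticity components of a 3D Navier-Stokes flow are sparse at scale $\|\omega\|_\infty^{-2/5}$. This bound and its higher-order extensions have the scaling of the energy. It is shown here, for the same class of solutions, that the exponent can be raised to $\frac25+\eps(A)$. The number $A$ is the Beale-Kato-Majda integral divided by the logarithm of the vorticity, and $\eps(A)>0$ is explicit. The gain is uniform up to any blow-up with $\|\omega(t)\|_\infty\lesssim (T^*-t)^{-1}$, and the dependence on $A$ cannot be removed from the estimate. The proof rests on a Morrey-type bound on the energy that is uniform in the viscosity. In the approximately self-similar scenario with a smooth, sublinear profile, the exponent is raised to the critical value $\frac12$, with no symmetry or outgoing assumption.
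\end{abstract}

\maketitle

\section{Prologue}

Consider the incompressible Navier-Stokes equations (NSE) on $\R^3$,
\begin{equation}\label{nse}
\partial_t u+(u\cdot\nabla)u=\nu\triangle u-\nabla p,\qquad \dv u=0 .
\end{equation}
Unless stated otherwise, $\nu=1$. We denote the vorticity by $\omega=\curl u$ and set
\[
\Omega(t)=\|\omega(t)\|_\infty .
\]

The classical regularity criteria, such as the Beale-Kato-Majda (BKM) condition $\int\Omega\,dt<\infty$ \cite{BKM}, are invariant under the scaling of the equations. Leray's \emph{a priori} bound on the energy is not, and the discrepancy is called the scaling gap. Blow-up driven by a smooth force was recently constructed by OpenAI (see \cite{LR}). The unforced problem, which is our subject, is to our knowledge open.

Gruji\'c \cite{Gr13} introduced a geometric approach to the problem, based on the following notion. Here $m^3$ is the Lebesgue measure, and the $L^\infty$-norm of a vector field is the largest of the norms of its components.

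\begin{definition}
A set $\mathcal S$ is \emph{$\delta$-sparse around $x_0$ at scale $r$} if
\[
m^3\bigl(\mathcal S\cap B(x_0,r)\bigr)\le\delta\, m^3\bigl(B(x_0,r)\bigr).
\]
Fix $\lambda\in(0,1)$ and $\delta\in(\frac1{1+\lambda},1)$. The \emph{super-level sets} of a field $g$ are
\[
\mathcal S_i^\pm(g)=\{x\in\R^3:\ \pm g_i(x)>\lambda\|g\|_\infty\}.
\]
A family of fields is \emph{in $Z_\alpha$} if, for one constant $c$, the super-level sets of each member $g$ are $\delta$-sparse around every point at scale $c\,\|g\|_\infty^{-\alpha}$.
\end{definition}

This asks slightly more than the definition of $Z_\alpha$ by Bradshaw, Farhat and Gruji\'c \cite{BFG}, who test only the locally maximal component. Their regularity criterion calls for sparseness of the vorticity at a small multiple of the scale $\Omega^{-1/2}$. Their main theorem is an \emph{a priori} bound in $Z_{2/5}$: for a Leray solution with $\omega\in C((0,T^*),L^\infty)$, the sets $\mathcal S_i^\pm(\omega(t))$ are sparse at scale
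\begin{equation}\label{old}
c(\|u_0\|_2)\,\Omega(t)^{-\frac25}.
\end{equation}

Gruji\'c and Xu \cite{GX} extended this bound to $\nabla^ku\in Z_{1/(k+3/2)}$. Albritton and Bradshaw \cite{AB} then pointed out that all of these classes have the homogeneity of $u\in L^2$. In a broad family of examples, they exclude no blow-up that is not already excluded by finiteness of the energy. Conditional gains of logarithmic size are studied in \cite{Gr26}.

The number $\frac25$ also appears in the inviscid theory. For a blow-up of the form
\begin{equation}\label{ss}
\omega(x,t)\approx\frac1{T^*-t}\,(\curl U)\Bigl(\frac{x-x_*}{(T^*-t)^\gamma}\Bigr),
\end{equation}
finite energy forces $\gamma\ge\frac25$ \cite{Co94}, and it is noted in \cite{BFG} that this matches \eqref{old}. Constantin, Ignatova and Vicol \cite{CIV} obtained $\gamma\ge\frac12$ for profiles that are axisymmetric or have an outgoing property; see \cite{HY} for the axisymmetric endpoint. Without self-similarity, Chae and Wolf \cite{CW} proved that the energy of an Euler flow cannot concentrate into an atom if $\|\nabla u(t)\|_\infty\lesssim (T^*-t)^{-1}$. Their theorem gives no rate.

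This leads to two questions.

(a) Is there an \emph{a priori} bound on the scale of sparseness that goes algebraically beyond the scaling of the energy?

(b) In the scenario \eqref{ss}, can one reach the exponent $\frac12$ for a general smooth profile?

Question (a) is answered in Section 4. For a time window of length $\theta$, put
\begin{equation}\label{A}
A=\max\Bigl\{2,\ \frac1{\log(e\theta\,\Omega(t))}\int_{t-\theta}^t\Omega(s)\,ds\Bigr\}.
\end{equation}
Theorem \ref{main} replaces the scale \eqref{old} by
\begin{equation}\label{new}
c\,\|u_0\|_2^{\frac25}\,\theta^{-\eps(A)}\,\Omega(t)^{-\frac25-\eps(A)},\qquad \eps(A)=\exp\bigl(-A^{C_*A}\bigr),
\end{equation}
where $C_*$ is an absolute constant and $c$ depends only on $\lambda$ and $\delta$. Question (b) is answered affirmatively in Section 5. Table \ref{table} compares the exponents.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
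\begin{tabular}{|l|c|c|l|}
\hline
Setting & Field & Known & This paper\\ \hline
any time with $\theta\,\Omega(t)\ge1$ & $\omega$ & $\frac25$ & $\frac25+\eps(A)$, with $A$ from \eqref{A}\\ \hline
$\Omega(t)\le A/(T^*-t)$ & $\omega$ & $\frac25$ & $\frac25+\eps(A)$, uniformly up to $T^*$\\ \hline
$\Omega(t)\le A/(T^*-t)$ & $\nabla^ku$ & $\frac2{2k+3}$ & $\frac2{2k+3-d}$, with $d=d(A)>0$\\ \hline
\eqref{ss}, $U$ smooth and sublinear & $\omega$ & $\frac25$ & $\frac12$\\ \hline
\end{tabular}
\medskip
\caption{\emph{A priori} exponents of sparseness.}\label{table}
\end{table}

\begin{remark}
The mechanism behind \eqref{new} is as follows. Suppose that nearly all of the energy in a large ball has moved into a small ball. Then the surrounding fluid is nearly irrotational, and it was so at earlier times. By incompressibility, the rotational fluid has always had small volume. At an earlier time its vorticity was also small, so it could not have carried the energy. Hence a fixed fraction of the energy is left behind in each range of scales, and iteration produces a power. The idea of setting irrotationality away from a concentration point against incompressibility is taken from \cite{CW}. The contribution here is a quantitative version that uses only $\|\omega\|_\infty$, allows viscosity, and can be iterated.
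\end{remark}

\begin{remark}
The gain $\eps(A)$ is very small, and it tends to zero as $A\to\infty$. Proposition \ref{sharp} shows that it cannot be replaced by a positive constant. We do not obtain a uniform gain for blow-ups of arbitrary rate; see the Epilogue.
\end{remark}

We write $B_r=B(0,r)$, and $C,C_0,C_1,\dots$ denote absolute constants, all at least 1. A \emph{regular solution} on an interval $I$ is a solution of \eqref{nse}, with some $\nu\ge0$, that lies in $C(I,H^m)$ for every $m$. Its pressure is given by the Riesz transforms, $p=\mathcal R_i\mathcal R_j(u_iu_j)$. The change of units
\begin{equation}\label{scale}
u\ \longmapsto\ \frac TL\,u(Lx,Ts)
\end{equation}
multiplies the viscosity by $T/L^2$, the vorticity by $T$, and the energy by $T^2/L^5$. Such Euler scalings have been applied to the NSE by Seregin \cite{Se}.

\section{Local-in-time persistence of irrotationality in $L^2$}

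By Helmholtz's law, an irrotational particle of an ideal fluid stays irrotational. We need a version of this law in which irrotationality is only approximate and is measured at the level of the energy. Throughout the section, $u$ is a regular solution with $\nu\ge0$.

Let $\rho\in C_c^\infty(B_1)$ be radial and nonnegative with unit mass, and let $\rho_\ell=\ell^{-3}\rho(\cdot/\ell)$. Put $\Gamma=1/(4\pi|x|)$ and $G_\ell=\Gamma-\rho_\ell*\Gamma$. By the mean value property, $G_\ell$ is supported in $B_\ell$. Moreover,
\begin{equation}\label{G}
-\triangle(G_\ell*g)=g-\rho_\ell*g,\qquad |\nabla^kG_\ell(x)|\le C|x|^{-1-k}\quad(k=1,2).
\end{equation}
In particular $\|\nabla G_\ell\|_1\le C\ell$. By Plancherel's theorem, $g\mapsto\nabla^2(G_\ell*g)$ is bounded on $L^2$, uniformly in $\ell$. Define
\begin{equation}\label{wz}
w_\ell=u-\rho_\ell*u=\curl(G_\ell*\omega),\qquad z_\ell=\ell\,\rho_\ell*\omega ,
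\end{equation}
so that $\dv w_\ell=0$ and $\omega=\curl w_\ell+z_\ell/\ell$.

Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The \emph{rotational energy} near $x$ at scale $\ell$ is
\[
f_\ell(x,s)=\int\chi\Bigl(\frac{y-x}\ell\Bigr)\bigl(|w_\ell|^2+|z_\ell|^2\bigr)(y,s)\,dy .
\]
It depends only on the vorticity in $B(x,3\ell)$. At each time,
\begin{align}
f_\ell(x)&\le C\int_{B(x,3\ell)}|u|^2,\label{f1}\\
f_{\ell'}(x)&\le Cf_\ell(x)\qquad\text{if }3\ell'\le\ell,\label{f2}\\
|\rho_\ell*\rho_\ell*\omega(x)|&\le C\ell^{-5/2}f_\ell(x)^{1/2}.\label{f3}
\end{align}
The first bound is Young's inequality, and the third is the Cauchy-Schwarz inequality. For the second, insert $\omega=\curl w_\ell+z_\ell/\ell$ into the formulas \eqref{wz} at scale $\ell'$. The resulting operators are uniformly bounded on $L^2$, and they involve $w_\ell$ and $z_\ell$ only on $B(x,3\ell')\subset B(x,\ell)$.

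Finally, set
\[
\kappa_\ell(s)=\frac1\ell\sup_{|x-y|\le\ell}|u(x,s)-u(y,s)| .
\]

\begin{lemma}\label{pointwise}
For all $x$, $s$ and $\ell$,
\[
-(\partial_s+u\cdot\nabla)f_\ell(x,s)\le C_0\Bigl(\kappa_\ell(s)+\frac\nu{\ell^2}\Bigr)\sup_{B(x,3\ell)}f_\ell(\cdot,s)+C_0\,\nu\int_{B(x,3\ell)}|\nabla u(s)|^2 .
\]
\end{lemma}

\begin{proof}
By a translation and by \eqref{scale} with $L=\ell$ and $T=1$, we may take $x=0$ and $\ell=1$. We drop the subscripts and fix the time $s$. Let
\[
b=u(0,s),\qquad D=\partial_s+b\cdot\nabla,\qquad v=u-b,\qquad \bar v=\rho*u-b=v-w .
\]
On $B_3$ we have $|v|+|\nabla\bar v|\le C\kappa$. Covering $B_3$ by unit balls gives
\[
Q^2:=\int_{B_3}\bigl(|w|^2+|z|^2\bigr)\le C\sup_{B_3}f .
\]

The vorticity equation reads $D\omega=\curl(v\times\omega)+\nu\triangle\omega$. We have $\omega=\curl w+z$ and $(v\times\curl w)_i=v_j\partial_iw_j-v_j\partial_jw_i$. Therefore
\[
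v\times\omega=h+\nabla\bigl(\tfrac12|w|^2+\bar v\cdot w\bigr),\qquad h_i=g_i-\partial_j(v_jw_i),\qquad g_i=(v\times z)_i-w_j\partial_i\bar v_j .
\]
The gradient is annihilated by the curl. Setting $q=\dv(G*h)$, we obtain from \eqref{G} and \eqref{wz}
\begin{align*}
Dz&=\curl(\rho*h)+\nu\triangle z,\\
Dw&=-(v\cdot\nabla)w+g-\rho*h+\nabla q+\nu\triangle w .
\end{align*}
Both $g$ and $v\otimes w$ have $L^2(B_3)$-norm at most $C\kappa Q$. The kernels $\rho$ and $G$ are supported in $B_1$, so $\rho*h$, $\curl(\rho*h)$ and $q$ have $L^2(B_2)$-norm at most $C\kappa Q$.

Now $Df(0,s)=2\int\chi\,(w\cdot Dw+z\cdot Dz)$. Since $v$ and $w$ are divergence-free,
\[
\int\chi\,w\cdot\bigl(-(v\cdot\nabla)w+\nabla q\bigr)=\int\bigl(\tfrac12|w|^2v-q\,w\bigr)\cdot\nabla\chi .
\]
Hence all the inviscid terms are bounded in absolute value by $C\kappa Q^2$. The viscous terms equal
\[
\nu\int\triangle\chi\,\bigl(|w|^2+|z|^2\bigr)-2\nu\int\chi\,\bigl(|\nabla w|^2+|\nabla z|^2\bigr),
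\]
which is at least $-C\nu Q^2-C\nu\int_{B_3}|\nabla u|^2$.
\end{proof}

Iterating the lemma carries smallness of $f_\ell$ backward in time.

\begin{lemma}\label{layers}
For $s\in[s_0,s_1]$, let $\Sigma_0(s),\dots,\Sigma_n(s)$ be subsets of a fixed ball $B$. Assume the following for $1\le k\le n$.

(i) A fluid particle that is in $\Sigma_k(s)$ at time $s$ is in $\Sigma_k(s')$ at each time $s'\in[s,s_1]$.

(ii) If $x\in\Sigma_k(s)$, then $B(x,3\ell)\subset\Sigma_{k-1}(s)$.

Suppose that $K\ge C_0\int_{s_0}^{s_1}(\kappa_\ell+\nu\ell^{-2})\,ds$ and $n\ge e^2K$. Then
\[
\sup_{\Sigma_n(s_0)}f_\ell(\cdot,s_0)\le e^K\Bigl(\sup_{\Sigma_0(s_1)}f_\ell(\cdot,s_1)+C_0\nu\int_{s_0}^{s_1}\!\!\int_B|\nabla u|^2\Bigr)+e^{-n}\sup_{\R^3\times[s_0,s_1]}f_\ell .
\]
\end{lemma}

\begin{proof}
Let $b$ be the expression in parentheses, let $M$ be the last supremum, and put $K(s)=C_0\int_s^{s_1}(\kappa_\ell+\nu\ell^{-2})$. For $k\ge1$ and $x\in\Sigma_k(s)$, integrate Lemma \ref{pointwise} along the trajectory through $(x,s)$. This gives
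\[
f_\ell(x,s)\le b+\int_s^{s_1}|K'(s')|\sup_{\Sigma_{k-1}(s')}f_\ell(\cdot,s')\,ds' .
\]
By induction on $k$,
\[
\sup_{\Sigma_k(s)}f_\ell(\cdot,s)\le b\sum_{j<k}\frac{K(s)^j}{j!}+M\,\frac{K(s)^k}{k!}.
\]
It remains to note that $K^n/n!\le(eK/n)^n\le e^{-n}$.
\end{proof}

\section{Spatial concentration of the energy: a Morrey-type bound}

We continue to allow any $\nu\ge0$. Define
\[
\E(r,s)=\sup_{x\in\R^3}\int_{B(x,r)}|u(y,s)|^2\,dy .
\]
This function is nondecreasing in $r$, and a covering argument gives
\begin{equation}\label{cover}
\E(r',s)\le C(r'/r)^3\,\E(r,s)\qquad\text{for }r'\ge r .
\end{equation}

We begin with three standard estimates.

\begin{lemma}\label{basic}
Let $\zeta_r=\chi(2\,\cdot/r)$. At any time at which $\E(r,s)\le1$,
\begin{align}
\|u\|_\infty&\le C\bigl(\Omega^{3/5}+r^{-3/2}\bigr),\label{b1}\\
\kappa_\ell&\le C_1\bigl(\Omega+r^{-5/2}\bigr)\log(er/\ell)\qquad(0<\ell\le r),\label{b2}\\
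\frac d{ds}\int\zeta_r|u|^2+2\nu\int\zeta_r|\nabla u|^2&\le C\Bigl(\frac{\|u\|_\infty}r+\frac\nu{r^2}\Bigr).\label{b3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{wz}, for every $\ell>0$,
\begin{equation}\label{sup}
\|u\|_\infty\le C\ell\,\Omega+C\ell^{-3/2}\E(\ell,s)^{1/2}.
\end{equation}
The choice $\ell=\min\{r,\Omega^{-2/5}\}$ gives \eqref{b1}.

For \eqref{b2}, write $u=\rho_r*u+\curl(G_r*\omega)$. The gradient of the first term is at most $Cr^{-5/2}$. For the second term, \eqref{G} gives $\|\nabla G_r(\cdot+y)-\nabla G_r\|_1\le C\ell\log(er/\ell)$ when $|y|\le\ell$.

For \eqref{b3}, write $p=p_1+p_2$, where $p_1$ is generated by the restriction of $u\otimes u$ to $B_{2r}$. Then $\|p_1\|_2\le C\|u\|_\infty$. On $B_r$, summation over a lattice of cubes of side $r$ gives
\[
|\nabla p_2|\le C\|u\|_\infty\int_{|y|>2r}\frac{|u(y)|}{|y|^4}\,dy\le C\|u\|_\infty r^{-5/2}.
\]
Thus $\|p-p_2(0)\|_{L^2(B_r)}\le C\|u\|_\infty$. The left side of \eqref{b3} equals
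\[
\int\bigl(|u|^2+2(p-p_2(0))\bigr)\,u\cdot\nabla\zeta_r+\nu\int|u|^2\triangle\zeta_r ,
\]
and the claim follows.
\end{proof}

The next proposition is the central step. It says that energy cannot pass to a smaller scale both quickly and without loss.

\begin{proposition}\label{loss}
There is an absolute constant $a_0$ such that for each $a\ge a_0$ one can find $\eta$, with $\exp(-a^{Ca})\le\eta\le a^{-20}$, for which the following holds. Put $S=a^{20}$ and $R=1/\eta$. Let $u$ be a regular solution on $[-S,0]$ with $\nu\le\eta$, and suppose that
\[
\sup_{-S\le s\le0}\E(R,s)\le1,\qquad \int_{-1}^0\Omega^{3/5}\,ds\le a,\qquad \int_{-S}^{-1}\Omega\,ds\le a\log a .
\]
Then $\E(1,s)\le1-\eta$ for all $s\in[-1,0]$.
\end{proposition}

\begin{proof}
With $C_1$ as in \eqref{b2}, set
\[
J=\lceil a^{2C_1a}\rceil,\qquad n=J^4,\qquad \eta=e^{-n^2}.
\]
The numerical inequalities below hold once $a_0$ is large. By \eqref{b1} with $r=R$ and H\"older's inequality,
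\begin{equation}\label{travel}
\int_{-1}^0\|u\|_\infty\,ds\le Ca,\qquad \int_{-S}^0\|u\|_\infty\,ds\le Ca+CS^{2/5}(a\log a)^{3/5}\le a^9 .
\end{equation}
We also fix a time $s_0\in[-S,-1]$ with
\begin{equation}\label{quiet}
\Omega(s_0)\le\frac{a\log a}{S-1}\le a^{-18}.
\end{equation}

Suppose that the conclusion fails. After a translation, $\int_{B_1}|u(s_*)|^2>1-\eta$ for some $s_*\in[-1,0]$. The bound $\E(R,\cdot)\le1$, together with \eqref{b3} for $r=R$, then gives
\begin{equation}\label{small}
\int_{B_R\setminus B_1}|u(s_*)|^2\le\eta,\qquad \nu\int_{-S}^{s_*}\!\!\int_{B_{R/2}}|\nabla u|^2\le Ca^9\eta .
\end{equation}
We apply Lemma \ref{layers} twice, each time with $B=B_{R/2}$. By \eqref{f1}, $f_\ell\le C$ everywhere for $\ell\le1$.

\emph{Step 1: from $s_*$ back to $-1$.} Take $\ell=1/n$. Then $\kappa_\ell\le2n\|u\|_\infty$ and $\nu\ell^{-2}\le1$, so by \eqref{travel} we may take $K=C_2an$. Let $n_1=\lceil e^2K\rceil$ and $\Lambda(s)=\int_s^{s_*}\|u\|_\infty$. Define
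\[
\Sigma_k(s)=\bigl\{x:\ 2+3k\ell+\Lambda(s)<|x|<R/2-3k\ell-\Lambda(s)\bigr\},\qquad 0\le k\le n_1 .
\]
These shells satisfy (i) and (ii), and $3n_1\ell+\Lambda(-1)\le Ca$. By \eqref{f1} and \eqref{small}, $f_\ell(\cdot,s_*)\le C\eta$ on $\Sigma_0(s_*)$. Lemma \ref{layers}, with $n_1$ layers, yields
\begin{equation}\label{step1}
f_{1/n}(x,-1)\le Ce^{C_2an}a^9\eta+Ce^{-n_1}\le Ce^{-n}\qquad\text{for }C_3a<|x|<R/3 .
\end{equation}

\emph{Step 2: from $-1$ back to $s_0$.} Now take $\ell=e^{-J^2}$. Let $Y(x,s)$ be the position at time $-1$ of the particle that is at $x$ at time $s$. Define
\[
\Sigma_k(s)=\bigl\{x:\ C_3a+k/n<|Y(x,s)|<R/3-k/n\bigr\},\qquad 0\le k\le n .
\]
These sets satisfy (i) by construction, and they lie in $B_{R/2}$ by \eqref{travel}.

To check (ii), put $\beta=\Omega+1/S$, so that $\int_{-S}^{-1}\beta\le2a\log a$. Consider two particles whose distance $\xi$ is less than $3\ell$ at time $s$, and let $y=\log(eS/\xi)$. Initially $y\ge J^2$. By \eqref{b2} with $r=S$, we have $|y'|\le C_1\beta y$ as long as $y\ge1$. Hence
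\[
y\ge J^2e^{-2C_1a\log a}\ge J\qquad\text{on }[s,-1].
\]
At time $-1$ the distance is therefore at most $eSe^{-J}\le1/n$, which proves (ii).

Again by \eqref{b2}, $\kappa_\ell\le2C_1J^2\beta$. Since also $\nu S\ell^{-2}\le1$, we may take $K=J^3$, and then $n\ge e^2K$. By \eqref{f2} and \eqref{step1}, $f_\ell(\cdot,-1)\le Ce^{-n}$ on $\Sigma_0(-1)$. Lemma \ref{layers} yields
\begin{equation}\label{step2}
f_\ell(\cdot,s_0)\le Ce^{J^3}\bigl(e^{-n}+a^9\eta\bigr)+Ce^{-n}\le e^{-n/2}\qquad\text{on }\Sigma_n(s_0).
\end{equation}

\emph{Step 3: the energy at time $s_0$.} Keep $\ell=e^{-J^2}$. Let $P=a^{11}$ and $\mathcal N=B_{2P}\setminus\Sigma_n(s_0)$. By \eqref{travel}, $|Y(x,s_0)|<R/3-1$ on $B_{2P}$. Thus $Y(\cdot,s_0)$ maps $\mathcal N$ into $\{|x|\le C_3a+1\}$. Since the flow preserves volume,
\[
m^3(\mathcal N)\le Ca^3 .
\]

Put $\tilde u=\rho_\ell*\rho_\ell*u(s_0)$ and $\tilde\omega=\curl\tilde u$. By \eqref{quiet}, $|\tilde\omega|\le Ca^{-18}$ everywhere. By \eqref{f3} and \eqref{step2}, $|\tilde\omega|\le e^{-n/5}$ on $B_{2P}\setminus\mathcal N$. Decompose
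\[
u(s_0)=\bigl(u(s_0)-\tilde u\bigr)+\rho_P*\tilde u+\curl(G_P*\tilde\omega).
\]
The first term is $w_\ell+\rho_\ell*w_\ell$, so it is bounded by $C\ell\,\Omega(s_0)\le Ca^{-18}$. The second is bounded by $CP^{-3/2}$. For $x\in B_P$, the third is bounded by
\[
C\int_{B_{2P}}\frac{|\tilde\omega(y)|}{|x-y|^2}\,dy\le Ca^{-18}\,m^3(\mathcal N)^{1/3}+CPe^{-n/5}\le Ca^{-17}.
\]
Hence $|u(s_0)|^2\le Ca^{-33}$ on $B_P$. Integrating \eqref{b3} with $r=a^{10}$ from $s_0$ to $s_*$, and using \eqref{travel}, we obtain
\[
1-\eta<\int\zeta_r|u(s_*)|^2\le Ca^{30}a^{-33}+Ca^9a^{-10}+C\eta .
\]
This is impossible for large $a$.
\end{proof}

We now iterate. The constant $C_*$ in the definition \eqref{new} of $\eps(A)$ is fixed in the following proof.

\begin{theorem}\label{morrey}
Let $u$ be a regular solution on $[t-\theta,t]$ with $\|u(s)\|_2^2\le E$ and $\nu^5\theta\le E^2$, where $E>0$. Let $0<\tau\le\theta$ and $A\ge2$ satisfy
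\begin{equation}\label{H}
\int_{t-\theta}^{t-\tau}\Omega\,ds+\tau^{-2/5}\int_{t-\tau}^t\Omega^{3/5}\,ds\le3A\log\frac{e\theta}\tau .
\end{equation}
Then, with $\mu=E\,(\tau/\theta)^{5\eps(A)}$,
\[
\E\bigl((\mu\tau^2)^{1/5},\,t\bigr)\le C\mu .
\]
\end{theorem}

\begin{proof}
Take $t=0$. Let $N=1+\lfloor\log_2(\theta/\tau)\rfloor$, and let $\theta_k=2^{-k}\theta$ for $0\le k<N$. Then $\theta_k\ge\tau$, and the right side of \eqref{H} is at most $6AN$. Put $a=C_4A$, with $C_4\ge a_0$ to be chosen, and let $S$, $\eta$ and $R$ be as in Proposition \ref{loss}.

\emph{Good scales.} Define
\[
L_k=\theta_k^{-2/5}\int_{-\theta_k}^0\Omega^{3/5}\,ds,\qquad M_k=\int_{-\min\{S\theta_k,\theta\}}^{-\theta_k}\Omega\,ds .
\]
Summing a geometric series, and using $|s|^{-2/5}\Omega^{3/5}\le\Omega+1/|s|$ for $|s|\ge\tau$, we find
\[
\sum_kL_k\le C\int_{-\theta}^0\max\{|s|,\tau\}^{-2/5}\,\Omega^{3/5}\,ds\le CAN .
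\]
Each time belongs to at most $1+\log_2S$ of the intervals defining the $M_k$. Hence $\sum_kM_k\le CAN\log a$.

Call $k$ \emph{good} if $L_k\le a$ and $M_k\le a\log a$. By Chebyshev's inequality, we can fix $C_4$ so that at least $N/2$ indices are good.

Let $h=\lceil5\log_2(1/\eta)\rceil$ and $k_0=0$. Let $k_i$ be the least good index with $k_i\ge k_{i-1}+h$, for as long as one exists. This produces $k_1,\dots,k_I$. Every good index lies in one of the intervals $[k_i,k_i+h)$ with $0\le i\le I$. Therefore $(I+1)h\ge N/2$.

\emph{Induction.} Put $E_i=(1-\eta)^iE$. Let $r_0=\infty$, and let $r_i=(E_{i-1}\theta_{k_i}^2)^{1/5}$ for $i\ge1$. We claim that
\begin{equation}\label{ind}
\E(r_i,s)\le E_i\qquad\text{for }-\theta_{k_i}\le s\le0,\quad 0\le i\le I .
\end{equation}
For $i=0$ this is the energy bound. Assume it for $i-1$, and apply \eqref{scale} with $L=r_i$ and $T=\theta_{k_i}$. This divides energies by $E_{i-1}$.

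Since $2^h\ge\eta^{-5}$, we have $S\theta_{k_i}\le\theta_{k_{i-1}}$ and $Rr_i\le r_{i-1}$. So the rescaled solution satisfies the first hypothesis of Proposition \ref{loss}. The two hypotheses on $\Omega$ hold because $k_i$ is good. The rescaled viscosity is
\[
\Bigl(\frac{\nu^5\theta_{k_i}}{E_{i-1}^2}\Bigr)^{1/5}\le\bigl(2^{-ih}4^{i-1}\bigr)^{1/5}\le2^{-h/5}\le\eta .
\]
The proposition now gives \eqref{ind} for $i$.

\emph{Conclusion.} Since $\eta/(10h)\ge\eta^2\ge\exp(-2a^{Ca})$, we can fix $C_*$ so that $5\eps(A)\le\eta/(2h)$ for all $A\ge2$. As $N\ge\log(\theta/\tau)$,
\[
E_I\le E\,e^{1-\eta N/(2h)}\le e\mu .
\]
Let $r=(\mu\tau^2)^{1/5}$. If $r\le r_I$, the theorem follows from \eqref{ind}. Otherwise, \eqref{cover} and the inequality $r_I^5\ge E_I\tau^2$ give
\[
\E(r,0)\le C(r/r_I)^3E_I\le C\mu^{3/5}E_I^{2/5}\le C\mu .\qedhere
\]
\end{proof}

\section{Sparseness of the vorticity components: an a priori bound}

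We return to $\nu=1$. Energy is converted into sparseness by a localized form of the duality lemma of \cite{BFG}, which goes back to \cite{IKX}. See \cite{GX} for the higher-order version.

\begin{lemma}\label{dual}
Let $g=\nabla^ku$ with $k\ge0$, or let $g=\omega$ and $k=1$. If one of the sets $\mathcal S_i^\pm(g)$ is not $\delta$-sparse around $x_0$ at scale $r$, then
\[
r^{2k+3}\|g\|_\infty^2\le c(k,\lambda,\delta)\int_{B(x_0,r)}|u|^2 .
\]
\end{lemma}

\begin{proof}
Put $2b=\lambda\delta-(1-\delta)>0$. The average of $\pm g_i$ over $B(x_0,r)$ is at least $2b\|g\|_\infty$. Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\int_{B_1}(1-\phi)\le b\,m^3(B_1)$. Integrating by parts $k$ times, we get
\[
b\,m^3(B_r)\,\|g\|_\infty\le\Bigl|\int g_i(x)\,\phi\Bigl(\frac{x-x_0}r\Bigr)dx\Bigr|\le c\,r^{\frac32-k}\|u\|_{L^2(B(x_0,r))}.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $u$ be a Leray solution with $\omega\in C((0,T^*),L^\infty)$. Let $0<\theta<t<T^*$ satisfy $\theta\le\|u_0\|_2^4$ and $\theta\,\Omega(t)\ge1$, and let $A$ be the number defined in \eqref{A}. Then the six sets $\mathcal S_i^\pm(\omega(t))$ are $\delta$-sparse around every point at every scale
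\[
r\ \ge\ c(\lambda,\delta)\,\frac{\|u_0\|_2^{2/5}}{\theta^{\eps(A)}}\;\frac1{\|\omega(t)\|_\infty^{\frac25+\eps(A)}} .
\]
\end{theorem}

\begin{proof}
By \eqref{sup}, $u$ is bounded on compact subintervals of $(0,T^*)$. It is therefore a regular solution there, by the Ladyzhenskaya-Prodi-Serrin theorem.

Take $E=\|u_0\|_2^2$ and $\tau=1/\Omega(t)$. Since $\tau^{-2/5}\Omega^{3/5}\le\Omega+1/\tau$, the left side of \eqref{H} is at most $1+\int_{t-\theta}^t\Omega$. Hence \eqref{H} holds. Let $\mu$ be as in Theorem \ref{morrey}, and put
\[
r_*=(\mu\tau^2)^{1/5}=\|u_0\|_2^{2/5}\,\theta^{-\eps(A)}\,\Omega(t)^{-\frac25-\eps(A)}.
\]
Suppose that sparseness fails at a scale $r\ge r_*$. By Lemma \ref{dual}, \eqref{cover} and Theorem \ref{morrey},
\[
(r/r_*)^5\mu=r^5\,\Omega(t)^2\le c\,\E(r,t)\le c\,(r/r_*)^3\mu .
\]
So $r/r_*$ is bounded by a constant depending only on $\lambda$ and $\delta$.
\end{proof}

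\begin{remark}
Up to the constant, the new scale is the scale \eqref{old} multiplied by $(\theta\,\Omega(t))^{-\eps(A)}\le1$. The constant does not depend on $A$. When $\theta\,\Omega(t)<1$, Lemma \ref{dual} alone gives \eqref{old}. The parameters used in \cite{BFG}, namely $\delta=\frac34$ and a value $\lambda\in(\frac13,\frac12)$, are admissible.
\end{remark}

At the scaling-invariant rate of blow-up, the gain is uniform in time and extends to all derivatives.

\begin{corollary}\label{typeI}
Let $u$ be as in Theorem \ref{main}, with $T^*<\infty$. Suppose that $\Omega(t)\le A/(T^*-t)$ near $T^*$ for some $A\ge2$. Put $\eps=\eps(A)$ and $d=25\eps/(2+5\eps)$. Then, uniformly for $t$ near $T^*$,

(i) $\displaystyle\int_{B(x,r)}|u(t)|^2\le c\,r^d$ for all $x\in\R^3$ and $r>0$;

(ii) $\omega(t)$ is in $Z_{\frac25+\eps}$, and $\nabla^ku(t)$ is in $Z_{\frac2{2k+3-d}}$ for each $k\ge0$;

(iii) $\|u(t)\|_\infty\le c\,(T^*-t)^{-\frac35+\eps}$.
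\end{corollary}

\begin{proof}
We may assume $u_0\ne0$. Fix $\theta\le\|u_0\|_2^4$ such that $2\theta<T^*$ and the assumed bound holds on $(T^*-2\theta,T^*)$. Let $t>T^*-\theta$. Then $\Omega(s)\le A/(t-s)$ on $[t-\theta,t)$. For every $\tau\le\theta$, the left side of \eqref{H} is at most $A\log(\theta/\tau)+\frac52A^{3/5}$, so Theorem \ref{morrey} applies with $E=\|u_0\|_2^2$.

The radius in that theorem is a fixed multiple of $\tau^{\frac25+\eps}$, and $\mu$ is a fixed multiple of $\tau^{5\eps}$. This proves (i) for $r\le(E\theta^2)^{1/5}$. Larger radii are covered by the energy inequality.

By (i) and Lemma \ref{dual}, failure of sparseness at scale $r$ implies $r^{2k+3-d}\|g\|_\infty^2\le c$. Since $\frac2{5-d}=\frac25+\eps$, this proves (ii). For (iii), take $\ell=(T^*-t)^{\frac25+\eps}$ in \eqref{sup}.
\end{proof}

\begin{remark}
The same proof applies to regular Euler solutions, since Theorem \ref{morrey} allows $\nu=0$. By (i), a weak limit of $|u(t)|^2\,dx$ as $t\to T^*$ vanishes on every set of Hausdorff dimension less than $d$. For regular solutions on $\R^3$, this strengthens the theorem of \cite{CW}, which excludes atoms and assumes the rate for the full velocity gradient.
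\end{remark}

Some dependence on the history of the flow is unavoidable.

\begin{proposition}\label{sharp}
There is $c=c(\lambda)>0$ with the following property. For every $K\ge1$ there are $t\in(0,1)$ and a regular solution on $[0,2t]$, with $\nu=1$ and $\|u_0\|_2=1$, such that $t\,\Omega(t)\ge K$ and one of the sets $\mathcal S_i^\pm(\omega(t))$ contains a ball of radius $c\,\Omega(t)^{-2/5}$.
\end{proposition}

\begin{proof}
Gavrilov \cite{Ga} constructed a nonzero steady Euler flow $W\in C_c^\infty(\R^3)$. Normalize it so that $\|W\|_2=1$. Put $M=\|\curl W\|_\infty$ and $\sigma=2K/M$. Choose a ball $B$ on which a signed component of $\curl W$ exceeds $\frac{1+\lambda}2M$.

Let $v^\nu$ be the solution of \eqref{nse} with viscosity $\nu$ and datum $W$. The inviscid limit holds on every compact interval on which the Euler solution is regular \cite{Co86}. Thus $v^\nu$ is regular on $[0,2\sigma]$ for small $\nu$, and $v^\nu\to W$ in $C([0,2\sigma],H^3)$ as $\nu\to0$. For small $\nu$, it follows that $\|\curl v^\nu(\sigma)\|_\infty\ge M/2$ and that a super-level set of $\curl v^\nu(\sigma)$ contains $B$.

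Apply \eqref{scale} with $L=\nu^{-2}$ and $T=\nu^{-5}$. The new solution has unit viscosity and $\|u_0\|_2=1$. At $t=\nu^5\sigma$ it satisfies $\Omega(t)\ge\nu^{-5}M/2$, so $t\,\Omega(t)\ge K$. The radius of $B$ has been multiplied by $\nu^2\ge(M/2)^{2/5}\Omega(t)^{-2/5}$.
\end{proof}

Taking $\theta=t/2$ and $K\to\infty$, we see that $\eps(A)$ cannot be replaced by a positive constant in Theorem \ref{main}. The same examples show that $\frac25$ is the best exponent in a bound of the form \eqref{old}, which involves the energy alone.

\section{Sparseness of the vorticity components: the self-similar scenario}

We use two results from dynamics. Let $\Phi$ be a $C^\infty$ diffeomorphism of a flat torus, and let $h_{\rm top}(\Phi)$ be its topological entropy.

\begin{proposition}[variational principle; see \cite{Wa}]\label{vp}
The number $h_{\rm top}(\Phi)$ is the supremum of the measure-theoretic entropies of the $\Phi$-invariant Borel probability measures.
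\end{proposition}

\begin{proposition}[Yomdin \cite{Yo}]\label{yomdin}
For every $C^\infty$ curve $\mathcal C$ parametrized by $[0,1]$,
\[
\limsup_{n\to\infty}\frac1n\log\operatorname{length}(\Phi^n\circ\mathcal C)\le h_{\rm top}(\Phi).
\]
\end{proposition}

The idea of bounding the growth of a flux by entropy, through Yomdin's theorem, comes from the work of Klapper and Young on fast dynamos \cite{KY}. The self-similar forms of the laws of Kelvin and Bernoulli used below are known; see \cite{CIV}. We combine these ingredients as follows.

\begin{theorem}\label{profile}
Let $0<\gamma<\frac12$, and let $U,P\in C^\infty(\R^3)$ solve
\begin{equation}\label{prof}
(1-\gamma)U+\gamma(y\cdot\nabla)U+(U\cdot\nabla)U+\nabla P=0,\qquad\dv U=0 .
\end{equation}
If $U(y)=o(|y|)$ as $|y|\to\infty$, then $U$ is constant.
\end{theorem}

\begin{proof}
Put $V=\gamma y+U$ and $\sigma=1-2\gamma>0$. Let $\Pi=P-\frac12\gamma(1-\gamma)|y|^2$ and $H=\Pi+\frac12|V|^2$. Equation \eqref{prof} gives
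\begin{equation}\label{V}
(V\cdot\nabla)V+\sigma V+\nabla\Pi=0,\qquad V\cdot\nabla H=-\sigma|V|^2 .
\end{equation}

Let $\mathcal C$ be a smooth closed curve. Choose $R$ so large that $\mathcal C\subset B_R$ and $V\cdot y>0$ for $|y|=R$. Regard $X=-\chi(y/R)V$ as a vector field on the torus obtained from $[-3R,3R]^3$, and let $\Phi_s$ be its flow. The ball $B_R$ is forward invariant, and $X=-V$ there.

We first show that the entropy vanishes. Let $\tilde H$ be a smooth function on the torus that equals $H$ on $B_{2R}$. By \eqref{V},
\[
\tilde H\circ\Phi_1-\tilde H=\sigma\int_0^1\bigl(\chi(\cdot/R)\,|V|^2\bigr)\circ\Phi_s\,ds .
\]
The right side is nonnegative, and it is positive wherever $X\ne0$. The left side has integral zero against any $\Phi_1$-invariant probability measure. Every such measure is therefore carried by the zeros of $X$. These are fixed points, so the measure has zero entropy. By Proposition \ref{vp}, $h_{\rm top}(\Phi_1)=0$.

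Next, let $\mathcal C_s=\Phi_s\circ\mathcal C$ for $s\ge0$. By \eqref{V},
\[
\frac d{ds}\oint_{\mathcal C_s}V\cdot dy=-\oint_{\mathcal C_s}\Bigl((V\cdot\nabla)V+\tfrac12\nabla|V|^2\Bigr)\cdot dy=\sigma\oint_{\mathcal C_s}V\cdot dy .
\]
Consequently,
\[
e^{\sigma n}\Bigl|\oint_{\mathcal C}V\cdot dy\Bigr|\le\sup_{B_R}|V|\;\operatorname{length}(\mathcal C_n).
\]
By Proposition \ref{yomdin}, the right side grows subexponentially. Hence the circulation around $\mathcal C$ is zero. Since $\mathcal C$ was arbitrary, $\curl U=\curl V=0$. Thus $U$ is harmonic and sublinear, and so it is constant.
\end{proof}

\begin{corollary}\label{half}
Let $u$ be a regular solution on $(0,T^*)$, and let $\gamma>0$. Suppose that, as $t\to T^*$,
\[
U_t(y):=(T^*-t)^{1-\gamma}\,u\bigl(x_*+(T^*-t)^\gamma y,\,t\bigr)\longrightarrow U(y)\qquad\text{in }L^2_{\rm loc},
\]
where $U$ is $C^\infty$, nonconstant and $o(|y|)$ at infinity. Then $\gamma\ge\frac12$. If also $\curl U_t\to\curl U$ uniformly on $\R^3$, then $\omega(t)$ is in $Z_{\frac12}$, uniformly for $t$ near $T^*$.
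\end{corollary}

\begin{proof}
In the variable $s=-\log(T^*-t)$, the field $v=U_t$ satisfies
\[
\partial_sv+(1-\gamma)v+\gamma(y\cdot\nabla)v+\dv(v\otimes v)+\nabla q=e^{-(1-2\gamma)s}\triangle v .
\]
Suppose that $\gamma<\frac12$. Test against a divergence-free field in $C_c^\infty$, integrate over $[s,s+1]$, and let $s\to\infty$. We find that $U$ solves \eqref{prof} for some $P$, and $P$ is smooth because $U$ is. This contradicts Theorem \ref{profile}.

For the second assertion, note that $\curl U\ne0$, since $U$ is divergence-free, sublinear and nonconstant. Also $\curl U$ vanishes at infinity, being a uniform limit of fields that do. Hence $\Omega(t)$ is comparable to $(T^*-t)^{-1}$, and the super-level sets lie in a ball of radius
\[
c\,(T^*-t)^\gamma\le c'\,\Omega(t)^{-1/2}.
\]
They are therefore $\delta$-sparse around every point at scale $c'\delta^{-1/3}\Omega(t)^{-1/2}$.
\end{proof}

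\section{Epilogue}

The exponent $\frac25$ is exactly what the energy alone provides. Transport of vorticity by a volume-preserving flow provides more. It gives $\frac25+\eps$ whenever the BKM integral is at most logarithmic in the vorticity, and $\frac12$ in the smooth self-similar scenario.

The natural next statement is that, at \emph{every} blow-up, some exponent $\alpha>\frac25$ is attained along a sequence of times tending to $T^*$. We have neither proved nor disproved this. Proposition \ref{sharp} does not decide it, since those examples involve no blow-up.

The remaining range can be located. If $\delta$-sparseness at scale $\Omega^{-\alpha}$ fails at all times near $T^*$, then $\|\omega\|_2^2\ge c\,\Omega^{2-3\alpha}$ at those times. The energy inequality then forces
\[
\int^{T^*}\Omega^{2-3\alpha}\,dt<\infty .
\]
Suppose that $\Omega(t)$ is comparable to $(T^*-t)^{-\beta}$, so that $\beta\ge1$ by the BKM criterion. For $\beta>\frac54$, this elementary argument gives the exponent $\alpha=\frac13(2-\frac1\beta)>\frac25$ along a sequence of times. Corollary \ref{typeI} covers $\beta=1$. Among power rates, what is left open is $1<\beta\le\frac54$. In that range the flow turns over unboundedly many times while the vorticity doubles, and the loss in Proposition \ref{loss} degenerates.

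\begin{thebibliography}{BKM}

\bibitem[AB]{AB} D. Albritton and Z. Bradshaw, \emph{Remarks on sparseness and regularity of Navier-Stokes solutions}, Nonlinearity 35 (2022); arXiv:2110.02187.

\bibitem[BKM]{BKM} J. T. Beale, T. Kato and A. Majda, \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. 94 (1984), 61--66.

\bibitem[BFG]{BFG} Z. Bradshaw, A. Farhat and Z. Gruji\'c, \emph{An algebraic reduction of the `scaling gap' in the Navier-Stokes regularity problem}, Arch. Ration. Mech. Anal. 231 (2019); arXiv:1704.05546.

\bibitem[CW]{CW} D. Chae and J. Wolf, \emph{Energy concentrations and Type I blow-up for the 3D Euler equations}, Comm. Math. Phys. 376 (2020); arXiv:1706.02020.

\bibitem[Co86]{Co86} P. Constantin, \emph{Note on loss of regularity for solutions of the 3-D incompressible Euler and related equations}, Comm. Math. Phys. 104 (1986), 311--326.

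\bibitem[Co94]{Co94} P. Constantin, \emph{Geometric statistics in turbulence}, SIAM Rev. 36 (1994), 73--98.

\bibitem[CIV]{CIV} P. Constantin, M. Ignatova and V. Vicol, \emph{On putative self-similarity for incompressible 3D Euler}, arXiv:2602.17570.

\bibitem[Ga]{Ga} A. V. Gavrilov, \emph{A steady Euler flow with compact support}, Geom. Funct. Anal. 29 (2019), 190--197.

\bibitem[Gr13]{Gr13} Z. Gruji\'c, \emph{A geometric measure-type regularity criterion for solutions to the 3D Navier-Stokes equations}, Nonlinearity 26 (2013), 289--296.

\bibitem[Gr26]{Gr26} Z. Gruji\'c, \emph{Logarithmic depletion of vortex stretching and singularity evasion in the 3D Navier-Stokes equations}, arXiv:2607.08866.

\bibitem[GX]{GX} Z. Gruji\'c and L. Xu, \emph{Asymptotic criticality of the Navier-Stokes regularity problem}, J. Math. Fluid Mech. 26 (2024); arXiv:1911.00974.

\bibitem[HY]{HY} T. Y. Hou and C. Yang, \emph{Nonexistence of critical axisymmetric self-similar Euler profiles}, arXiv:2612.31997.

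\bibitem[IKX]{IKX} G. Iyer, A. Kiselev and X. Xu, \emph{Lower bounds on the mix norm of passive scalars advected by incompressible enstrophy-constrained flows}, Nonlinearity 27 (2014), 973--985.

\bibitem[KY]{KY} I. Klapper and L.-S. Young, \emph{Rigorous bounds on the fast dynamo growth rate involving topological entropy}, Comm. Math. Phys. 173 (1995), 623--646.

\bibitem[LR]{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem[Se]{Se} G. Seregin, \emph{Remarks on Type II blowups of solutions to the Navier-Stokes equations}, arXiv:2304.04045.

\bibitem[Wa]{Wa} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem[Yo]{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
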